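# Transversals in latin hypercubes of order 5: a shorter deduction and a congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perezhogin, Potapov and Vladimirov proved that every latin $n$-cube of order $5$, $n>1$, has a transversal. Their proof uses a computer enumeration of layer-latin cubes, the census of latin cubes of order $5$, and a reducibility theorem of Krotov and Potapov. We derive the theorem in about a page from the enumeration alone. We do not remove the enumeration, so this is only a partial simplification. Without a computer we prove a congruence modulo $5$ for the signed number of transversals. It gives a transversal whenever the number of odd lines in some direction is not divisible by $5$.

Keywords: transversal, latin square, latin hypercube, layer-latin cube, mixed discriminant.

MSC[2020] 05B15

## 1. Introduction

Let $Q=\mathbb Z_5$. A *latin $n$-cube* of order $5$ is a function $f:Q^n\to Q$ that is a bijection in each argument. We identify it with its graph
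$$M=\{(x_0,\dots,x_n): x_0=f(x_1,\dots,x_n)\}.$$
Equivalently, $M$ is a subset of $Q^{n+1}$ that meets every axis-parallel line exactly once. For $n=2$ and $n=3$ we speak of latin squares and latin cubes.

Two points of $Q^m$ are *disjoint* if they differ in every coordinate. A *diagonal* is a set of five pairwise disjoint points. Every set of pairwise disjoint points extends to a diagonal. A *transversal* of $M$ is a diagonal contained in $M$.

A *layer-latin cube* is a sequence of five arbitrary latin squares $L_1,\dots,L_5\subset Q^3$, its *layers*. A transversal of it is a choice of pairwise disjoint points $p_i\in L_i$.

Ryser [7] conjectured that latin squares of odd order have transversals. Wanless [10] extended the conjecture to latin hypercubes of odd order or odd dimension. Taranenko settled the orders $3$ and $4$ in [8, 9]. McKay and Wanless [4] verified small dimensions of order $5$ by computer. Perezhogin, Potapov and Vladimirov [6] then settled order $5$ in all dimensions. A related result on polystochastic matrices of order $4$ is in [5].

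The proof in [6] has three ingredients:

1. a computer enumeration of the layer-latin cubes of order $5$ with no transversals;
2. two facts read off from the $15$ paratopy classes of latin cubes of order $5$;
3. the theorem of Krotov and Potapov [3] that a latin $n$-cube of order $5$, $n\ge4$, is permutably reducible if all its square retracts are linear.

In Section 2 we show that ingredients 2 and 3 are unnecessary (Theorem 1). The new observation is that a certain linear structure, once missing from one point of a line, is missing from at least three. This allows us to control three layers of a diagonal retract, where [6] controls two.

**This falls short of an independent simpler proof.** Ingredient 1 is the hardest part of [6]. We quote its outcome as Proposition 1, and we have neither proved it by hand nor repeated the computation. The rest of the paper is proved in full. Section 3 does not use Proposition 1, but it yields transversals only for some latin hypercubes of order $5$ (Corollary 1).

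Diagonal retracts, and the device of moving through them one coordinate at a time, come from [6]. The induction step in Theorem 1 is a special case of Taranenko's composition argument [8, Proposition 13]. Counting transversals by determinants goes back to Balasubramanian [1] and was developed by Best and Wanless [2], who work modulo powers of $2$.

## 2. Main Results

We call two objects *equivalent* if one is obtained from the other by permuting the coordinates and relabelling the values of each coordinate. For layer-latin cubes these operations act on all layers simultaneously, and the layers may also be reordered. A latin square is *linear* if it is equivalent to the square $x_0+x_1+x_2=0$.

The following computer-aided result is the only external input.

**Proposition 1** ([6], Section 5 and Appendix 1). *A layer-latin cube of order $5$ with no transversals is equivalent to one in which either*

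*(a) every layer has the form $x_0=\pi_i(x_1)+x_2$, where $\pi_i$ is a permutation of $Q$, or*

*(b) four layers have the form $x_0=x_1+x_2+c_i$, where $c_i\in Q$.*

Let $L$ be a latin square and let $e\subset\{0,1,2\}$ be a pair of coordinates. Fixing the remaining coordinate gives a perfect matching between the two coordinates of $e$. Denote by $\Lambda_e(L)$ the unordered set of the five matchings obtained in this way. They partition $Q^2$.

If $L$ is linear, its *labels* are the three pairs $(e,\Lambda_e(L))$. A nonlinear square has no labels. Two linear squares are *aligned* if they have the same three labels. Thus in case (a) all five layers have a common label, and in case (b) four layers are aligned.

Up to equivalence, every label is the label $\lambda_0$ for which $e=\{0,2\}$ and the matchings are $x_0+x_2=c$, $c\in Q$. The squares with these matchings are exactly the squares
$$x_0+\pi(x_1)+x_2=0,$$
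where $\pi$ is a permutation. All of them are linear.

**Lemma 1.**

*(1) Two latin squares with two common labels are aligned.*

*(2) If three parallel layers of a latin cube have a label $\lambda$, then all five have it.*

*Proof.* (1) We may assume that the first square is $x_0+x_1+x_2=0$ and that the common labels belong to the pairs $\{0,2\}$ and $\{0,1\}$. The second square is then given both by $x_0+\pi(x_1)+x_2=0$ and by $x_0+x_1+\rho(x_2)=0$. Hence $\pi(x_1)-x_1=\rho(x_2)-x_2$ is a constant $c$. So the second square is $x_0+x_1+x_2+c=0$, which is aligned with the first.

(2) Assume that $\lambda=\lambda_0$, and fix a value of $x_1$. The five layers give five perfect matchings that partition the complete bipartite graph on the coordinates $x_0,x_2$. Three of them have the form $x_0+x_2=c$. The remaining edges satisfy $x_0+x_2\in\{c',c''\}$ for two distinct constants $c',c''$.

Since $c'-c''$ generates $\mathbb Z_5$, these edges form a single cycle of length $10$. Its only perfect matchings are $x_0+x_2=c'$ and $x_0+x_2=c''$. This holds for every value of $x_1$, so the other two layers have the label $\lambda_0$. $\Box$

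Let $M$ be a latin $n$-cube, $n\ge2$, and put $m=n-2$. For $z\in Q^m$ consider the latin square
$$L_z=\{(x_0,x_1,x_2):(x_0,x_1,x_2,z)\in M\}.$$
We attribute the labels of $L_z$ to the point $z$, and we call points aligned if their squares are aligned.

**Lemma 2.** *Let $m\ge1$, and suppose that some point of $Q^m$ lacks a label $\lambda$. Then for any $u,v\in Q^m$ there is a point that lacks $\lambda$ and is disjoint from both $u$ and $v$.*

*Proof.* The squares along a line of $Q^m$ are parallel layers of a latin cube. By Lemma 1(2), a line that contains a point lacking $\lambda$ contains at least three such points.

Start from a point lacking $\lambda$. For $j=1,\dots,m$ in turn, move along the line of direction $j$ to a point that lacks $\lambda$ and whose $j$th coordinate is neither $u_j$ nor $v_j$. The last point obtained is as required. $\Box$

**Proposition 2.** *If $M$ has no transversals, then all squares $L_z$ have a common label.*

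*Proof.* If $m=0$, apply Proposition 1 to five copies of $M$.

Let $m\ge1$, and suppose that there is no common label. Then Lemma 2 applies to every label. The squares on any diagonal of $Q^m$ form a layer-latin cube. It has no transversal, because such a transversal would give one of $M$. By Proposition 1, every diagonal has either a label common to its five points or four aligned points.

We first show that *every diagonal has four aligned points*. Otherwise some diagonal has a common label $\lambda$ and contains two points $u,v$ that are not aligned. By Lemma 1(1), $\lambda$ is the only label they share. By Lemma 2, there is a point $w$ that lacks $\lambda$ and is disjoint from $u$ and $v$.

The points $u,v,w$ have no common label, and no two of them are aligned. Extend them to a diagonal. This diagonal has no common label. It has no four aligned points either, since any four of its points include two of $u,v,w$. This is a contradiction.

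Now call two diagonals *adjacent* if one is obtained from the other by exchanging the $j$th coordinates of two points, for some $j$. Adjacent diagonals share at least three points. An aligned quadruple in either diagonal omits at most one of these points. So the two quadruples have a point in common, and hence they have the same labels.

Any two diagonals are joined by a sequence of adjacent ones. Consequently, there is a label $\lambda$ that belongs to at least four points of every diagonal. But by Lemma 2 there are two disjoint points that both lack $\lambda$. A diagonal through them gives a contradiction. $\Box$

**Theorem 1.** *Every latin $n$-cube of order $5$ has a transversal.*

*Proof.* We use induction on $n$. For $n=1$ the graph is itself a diagonal.

Let $n\ge2$, and suppose that $M$ has no transversals. By Proposition 2, after passing to an equivalent cube we may assume that every $L_z$ has the label $\lambda_0$. Then $M$ is given by an equation
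$$x_0+x_2+g(y)=0,\qquad y=(x_1,z)\in Q^{n-1}.$$
Every line meets $M$ exactly once, so $g$ is a latin $(n-1)$-cube. By induction there are pairwise disjoint points $y^0,\dots,y^4$ with $g(y^i)=i$.

The five points with $y=y^i$ and $x_0=x_2=2i$ are pairwise disjoint. They lie in $M$ because $2i+2i+i=0$. Thus $M$ has a transversal, a contradiction. $\Box$

## 3. Signed transversals modulo 5

This section uses no computer-aided results. Let $f$ be a latin $n$-cube of order $5$, $n\ge2$, and put $r=n-1$. For $z\in Q^r$ let $\pi_z$ be the permutation $x\mapsto f(x,z)$. We call the corresponding line *odd* if $\pi_z$ is odd.

The five pairs $(x_1,x_0)$ of a transversal $\tau$ form the graph of a permutation of $Q$. Denote its sign by $\operatorname{sgn}\tau$.

**Theorem 2.** *We have*
$$\sum_{\tau}\operatorname{sgn}\tau\equiv(-1)^{n-1}\sum_{z\in Q^{n-1}}\operatorname{sgn}\pi_z\pmod 5,$$
*where $\tau$ runs over all transversals of $f$.*

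*Proof.* Let $P_z$ be the permutation matrix of $\pi_z$. Fix a diagonal $D=\{z^1,\dots,z^5\}$ of $Q^r$. Then
$$\det\Big(\sum_{i=1}^5t_iP_{z^i}\Big)=\sum_{\sigma}\operatorname{sgn}\sigma\prod_{x\in Q}\ \sum_{i:\ \pi_{z^i}(x)=\sigma(x)}t_i .$$
So the coefficient $S(D)$ of $t_1t_2t_3t_4t_5$ is the sum of the signs of the transversals that project onto $D$. We must compute $\sum_DS(D)$, and we work over $\mathbb F_5$.

Let $W\subset\mathbb F_5^5$ consist of the vectors with zero sum, and let $U$ be spanned by the all-ones vector. In characteristic $5$ we have $U\subset W$. Permutation matrices act trivially on $U$ and on $\mathbb F_5^5/W$. Let $X_z$ be the action of $P_z$ on the three-dimensional space $W/U$. Then $\det X_z=\operatorname{sgn}\pi_z$ and
$$\det\Big(\sum_i t_iP_{z^i}\Big)=\Big(\sum_i t_i\Big)^2\det\Big(\sum_i t_iX_{z^i}\Big).\tag{1}$$

Let $G(u,v,w)$ be the coefficient of $t_1t_2t_3$ in $\det(t_1X_u+t_2X_v+t_3X_w)$. It is symmetric and trilinear in $X_u,X_v,X_w$, and $G(z,z,z)=6\det X_z$. By (1),
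$$S(D)=2\sum_{\{u,v,w\}\subset D}G(u,v,w).$$
Three pairwise disjoint points lie in exactly $2^{r-1}$ diagonals. Hence
$$\sum_DS(D)=\frac{2^r}{6}\sum_{(u,v,w)}G(u,v,w),\tag{2}$$
where the last sum runs over ordered triples of pairwise disjoint points.

Along any line of $Q^r$ the matrices $P_z$ add up to the all-ones matrix, which annihilates $W$. Therefore $G$ sums to zero when any one of its arguments runs over a line.

Suppose that a function $F(a,b,c)$ on $Q^3$ sums to zero in each variable. In the inclusion–exclusion formula
$$\sum_{a,b,c\ \text{distinct}}F(a,b,c)=\sum_{a,b,c}F(a,b,c)-\sum_{a,b}\big(F(a,a,b)+F(a,b,a)+F(b,a,a)\big)+2\sum_aF(a,a,a),$$
only the last term is nonzero. Applying this in each of the $r$ coordinates in turn, we obtain
$$\sum_{(u,v,w)}G(u,v,w)=2^r\sum_zG(z,z,z)=6\cdot2^r\sum_z\operatorname{sgn}\pi_z .$$
By (2), $\sum_DS(D)=4^r\sum_z\operatorname{sgn}\pi_z$. Since $4=-1$ in $\mathbb F_5$, the theorem follows. $\Box$

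**Corollary 1.** *If the number of odd lines of some direction in a latin $n$-cube of order $5$, $n\ge2$, is not divisible by $5$, then the cube has a transversal.*

*Proof.* We may assume that the direction is that of $x_1$. If there are $k$ odd lines, then $\sum_z\operatorname{sgn}\pi_z=5^{n-1}-2k\not\equiv0\pmod5$. By Theorem 2, the sum over the transversals is nonzero. $\Box$

**Example.** The latin square with rows $01234$, $10342$, $23401$, $34120$, $42013$ has exactly one odd row. Denote its rows by $\rho_0,\dots,\rho_4$, and define a latin $n$-cube by $\pi_z=\rho_{z_r}\circ\dots\circ\rho_{z_1}$. Then $\sum_z\operatorname{sgn}\pi_z=3^{n-1}$, so Corollary 1 applies in every dimension.

On the other hand, the cube $x_0=x_1+\dots+x_n$ has no odd lines. Thus Corollary 1 cannot replace Proposition 1, and a proof of Theorem 1 without the enumeration remains to be found.
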